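\documentclass[amsmath,amssymb,twocolumn]{revtex4-1}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sine-Gordon kinks in unbalanced networks: Radiationless transmission and a hierarchy of sum rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sine-Gordon equation on star graphs with arbitrary coefficients on the bonds and with continuity and flux conservation at the vertex. We derive a hierarchy of sum rules, labeled by one odd integer per bond, whose lowest member contains the known sum rule. Each of them gives an explicit solution in which a kink crosses the vertex without radiation, assisted by slower kinks that are reflected elastically. On every star graph with three or more bonds these solutions are dense among the kink transmissions allowed by energy conservation. Conversely, we prove that a finite energy solution which is a single moving kink on all bonds but one belongs to the hierarchy. This determines all speeds at which a vertex can emit exact kinks. Extensions to trees and loops are given.
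\end{abstract}
\maketitle

\textit{Introduction.}
Fluxons in branched Josephson junctions are a standard example of solitons in a network, and have long been considered as carriers of information \cite{NOO}. For thin branches they are described by the sine-Gordon equation on a metric graph \cite{CD}. A soliton that meets a vertex usually loses part of its energy to radiation, and it is natural to ask when this loss can be avoided. For the nonlinear Schr\"odinger equation a sufficient condition is a sum rule for the coefficients on the bonds \cite{NLS}. Sobirov {\it et al.} \cite{S} found its sine-Gordon counterpart: if the nonlinearity is the same on all bonds and the limiting velocities satisfy $a_1=a_2+a_3$, then every solution on the line can be copied onto the graph, and kinks pass the vertex without reflection. The same mechanism was later applied to discrete sine-Gordon and to Klein-Gordon equations \cite{disc,KG}. When the sum rule fails, there are simulations and an energy estimate of the critical velocity \cite{CD,S,DC}, and an instability theory for static solutions \cite{AP}. Integrable junctions with other vertex conditions were considered in \cite{CZ}. The sum rule is a serious restriction, since it excludes even the junction of three identical bonds.

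In this paper we show that radiationless transmission needs no constraint on the coefficients. Instead of placing copies of one solution on all bonds, we glue solutions with different numbers of kinks which take the same value at the vertex. This gives the hierarchy of sum rules \eqref{rule}, which involve the momenta of the kinks and can be solved on every star graph with at least three bonds. We also prove that the hierarchy is necessary for the outgoing waves to be exact kinks, whatever finite energy wave is used on the incoming bond.

The construction draws on the theory of the equation on a line and a half-line. Saleur, Skorik and Warner \cite{SSW} observed that a B\"acklund transformation maps the Dirichlet condition to the integrable boundary condition of \cite{GZ}. Buckingham and Miller \cite{BM}, extending the work of Satsuma and Yajima \cite{SY}, found initial data of kink shape which are reflectionless for a sequence of parameter values labeled by odd integers. Our boundary values \eqref{data} are the analogue of their data with space and time interchanged. The proof of necessity evaluates the global relation \cite{Fokas} at one spectral point, in the spirit of the area theorem \cite{MH}. To our knowledge, the resulting solutions on graphs and their characterization are new.

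\textit{Vertex conditions and energy balance.}
Consider $N\ge2$ semi-infinite bonds joined at one vertex. In the model of \cite{S} the $k$th bond has a limiting velocity $a_k>0$ and a nonlinearity coefficient $\beta_k>0$. We let $x\ge0$ be the distance from the vertex divided by $a_k$, so that speeds on this bond are measured in units of $a_k$. The equations are then
\begin{equation}\label{sg}
u_{ktt}-u_{kxx}+\beta_k\sin u_k=0,
\end{equation}
and the vertex boundary conditions (VBC) at $x=0$ are
\begin{equation}\label{vbc}
u_1=\dots=u_N,\qquad \sum_{k=1}^N w_ku_{kx}=0,
\end{equation}
with $w_k=a_k/\beta_k$. They conserve the energy
$$
E=\sum_{k=1}^N w_k\int_0^\infty\Big[\frac{u_{kt}^2+u_{kx}^2}{2}+\beta_k(1-\cos u_k)\Big]dx .
$$
By a solution on the graph we mean functions $u_k\in C^2([0,\infty)\times\mathbb R)$ that satisfy \eqref{sg} and \eqref{vbc} and have finite energy at every time.

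On a bond with coefficients $\beta$ and $w$, a moving kink is a function
\begin{equation}\label{kink}
2\pi l\pm4\arctan e^{\Gamma x+pt+\delta},\qquad \Gamma=\sqrt{\beta+p^2},
\end{equation}
with $l\in\mathbb Z$ and $p\ne0$. We use the word kink for both polarities and call $|p|$ the momentum. The kink has speed $|p|/\Gamma$, it is incoming if $p>0$, and far from the vertex its energy is $8w\Gamma$.

Suppose that each bond either delivers one kink to the vertex ($\eps_k=+1$) or receives one from it ($\eps_k=-1$), with momentum $p_k>0$. If no energy is radiated, then
\begin{equation}\label{shell}
H(p_1,\dots,p_N):=\sum_{k=1}^N\eps_kw_k\sqrt{\beta_k+p_k^2}=0 .
\end{equation}
When each $u_k$ is exactly of the form \eqref{kink}, continuity forces all $p_k$ to be equal. For equal $\beta_k$, Eq.~\eqref{shell} then reduces to $\sum_k\eps_ka_k=0$, which is the sum rule of \cite{S}. Our aim is to remove the requirement that the $p_k$ be equal.

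\textit{Multi-kink solutions and their boundary values.}
We first work on the whole line with a fixed $\beta$. For real numbers $p_1<\dots<p_n$, which in this section are signed, put
\begin{gather*}
\Gamma_j=\sqrt{\beta+p_j^2},\quad \lambda_j^\pm=\Gamma_j\pm p_j,\quad \theta_j=\Gamma_jx+p_jt,\\
c_{jl}=\frac{\Gamma_j+\Gamma_l}{|p_j-p_l|}=\frac{\lambda_j^\pm+\lambda_l^\pm}{|\lambda_j^\pm-\lambda_l^\pm|}.
\end{gather*}
The $n$-kink solution \cite{Hirota,RS} centered at the origin is $M=4\arg\tau$, where
\begin{equation}\label{tau}
\tau=\sum_{S\subset\{1,\dots,n\}}i^{|S|}C_S\prod_{j\in S}e^{\theta_j},\qquad
C_S=\prod_{j\in S,\ l\notin S}c_{jl}.
\end{equation}
By Cauchy's determinant formula $\tau=\det(I+iA)$, with the positive definite matrix
$$
A_{jl}=\frac{2d_jd_l(\lambda_j^+\lambda_l^+)^{1/2}}{\lambda_j^++\lambda_l^+},\qquad
d_j=\Big(e^{\theta_j}\prod_{l\ne j}c_{jl}\Big)^{1/2}.
$$
Hence $\tau\neq0$, and we take the smooth branch $M=4\operatorname{tr}\arctan A$. It tends exponentially to $0$ as $x\to-\infty$ and to $2\pi n$ as $x\to+\infty$. Replacing $S$ by its complement in \eqref{tau} gives $\tau(-x,-t)=i^ne^{-\sum\theta_j}\bar\tau(x,t)$, and therefore
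\begin{equation}\label{sym}
M(x,t)+M(-x,-t)=2\pi n .
\end{equation}
Changing the signs of all $p_j$ replaces $M(x,t)$ by $M(x,-t)$.

We need the B\"acklund transformation with the phases and signs that belong to \eqref{tau}, so we derive it. Let $\pa_\pm=\pa_x\pm\pa_t$, so that $\pa_\pm\theta_j=\lambda_j^\pm$. Let $W_n^\pm$ be the Wronskian, with respect to $\pa_\pm$, of the functions
$$
f_j=e^{-\theta_j/2}+i(-1)^{j-1}e^{\theta_j/2},\qquad j=1,\dots,n .
$$
In its expansion, the term with $e^{\theta_j/2}$ chosen for $j\in S$ contains the Vandermonde product $\prod_{j<l}(s_l\lambda_l^\pm-s_j\lambda_j^\pm)$, where $s_j=1$ on $S$ and $s_j=-1$ otherwise. Up to a factor independent of $S$, this product is $C_S\prod_{j\in S}(-1)^{j-1}$ for the increasing sequence $\lambda_j^+$, and $C_S\prod_{j\in S}(-1)^{n-j}$ for the decreasing sequence $\lambda_j^-$. Thus, up to nonvanishing real factors, $W_n^+$ equals $\tau$, while $W_n^-$ equals $\tau$ for odd $n$ and $\bar\tau$ for even $n$.

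For either sign, which we now suppress, we have $\pa f_j=-\frac12\lambda_j\bar f_j$. It follows that $W(f_1,\dots,f_n,1)=\bar W_n\prod_j(\lambda_j/2)$. Jacobi's identity for Wronskians \cite{Crum},
$$
W\big(W(f,g),W(f,h)\big)=W(f)\,W(f,g,h),
$$
with $f=(f_1,\dots,f_{n-1})$, $g=f_n$ and $h=1$, then gives
$$
W_n\pa\bar W_{n-1}-\bar W_{n-1}\pa W_n=\tfrac12\lambda_nW_{n-1}\bar W_n ,
$$
where $W_0=1$. We divide by $W_n\bar W_{n-1}$ and take the imaginary part. If $u$ is the function $M$ for $p_1,\dots,p_n$, and $v$ is the one with the largest value $p_n$ removed, the result is
$$
\pa_\pm(u\pm v)=2\lambda_n^\pm\sin\frac{u\mp v}{2}.
$$
Since $\lambda_n^+\lambda_n^-=\beta$, cross differentiation confirms that $u$ and $v$ solve the sine-Gordon equation. Adding and subtracting the two relations, we obtain
\begin{align}
u_x+v_t&=2\Gamma_n\sin\tfrac u2\cos\tfrac v2-2p_n\cos\tfrac u2\sin\tfrac v2,\label{B1}\\
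u_t+v_x&=2p_n\sin\tfrac u2\cos\tfrac v2-2\Gamma_n\cos\tfrac u2\sin\tfrac v2.\label{B2}
\end{align}

Now choose numbers $0<q_1<q_2<\dots$. Let $V_m$ be the function $M$ for the values $\pm q_1,\dots,\pm q_m$, with $V_0=0$. Let $U_m$ be the function $M$ for these values together with $q_{m+1}$. Put
$$
g_m(t)=\pa_xV_m(0,t),\qquad \phi_m(t)=U_m(0,t)-2\pi m .
$$
Since $V_m$ is even in $t$, Eq.~\eqref{sym} gives $V_m(0,t)=2\pi m$. It also gives $\phi_m(0)=\pi$. For the pair $(u,v)=(U_m,V_m)$, Eqs.~\eqref{B2} and \eqref{B1} at $x=0$ become
\begin{align}
\phi_m'+g_m&=2q_{m+1}\sin(\phi_m/2),\label{r1}\\
\pa_xU_m(0,t)&=2\sqrt{\beta+q_{m+1}^2}\,\sin(\phi_m/2).\label{r2}
\end{align}
Removing $q_{m+1}$ from $u=V_{m+1}$ leaves $v=U_m(x,-t)$. For this pair \eqref{B1} gives
\begin{equation}\label{r3}
g_{m+1}(-t)=\phi_m'(t)+2q_{m+1}\sin(\phi_m(t)/2).
\end{equation}

This recursion can be solved explicitly when $q_j=(2j-1)\kappa$ with $\kappa>0$. The function
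$$
\phi(t)=4\arctan e^{\kappa t}
$$
satisfies $\phi(0)=\pi$, $\sin(\phi/2)=\sech\kappa t$ and $\phi'=2\kappa\sech\kappa t$. Assume that $g_m=4m\kappa\sech\kappa t$, which is true for $m=0$. Then $\phi$ solves \eqref{r1} with the right initial value, so $\phi_m=\phi$ by uniqueness. In turn \eqref{r3} gives $g_{m+1}=4(m+1)\kappa\sech\kappa t$, which completes the induction.

For odd $n=2m+1$ we write $F_n(x,t;\beta)=U_m-2\pi m$. This is the $n$-kink solution with $p_j=(2j-n)\kappa$, $j=1,\dots,n$, and we have proved that
\begin{equation}\label{data}
\begin{split}
F_n(0,t;\beta)&=4\arctan e^{\kappa t},\\
\pa_xF_n(0,t;\beta)&=2\sqrt{\beta+n^2\kappa^2}\,\sech\kappa t .
\end{split}
\end{equation}
The value at $x=0$ is that of a single kink, whatever $n$ and $\beta$ are. These parameters only change the constant factor in the derivative.

\textit{Hierarchy of sum rules.}
We can now state the main result. {\it Let $\kappa>0$, the odd integers $n_k\ge1$ and the signs $\eps_k$ satisfy
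\begin{equation}\label{rule}
\sum_{k=1}^N\eps_kw_k\sqrt{\beta_k+n_k^2\kappa^2}=0 .
\end{equation}
Then
\begin{equation}\label{sol}
u_k(x,t)=F_{n_k}(\eps_kx,t;\beta_k)
\end{equation}
is a solution on the graph. On a bond with $\eps_k=+1$ it consists of incoming kinks with momenta $\kappa,3\kappa,\dots,n_k\kappa$ as $t\to-\infty$, and of outgoing kinks with momenta $\kappa,3\kappa,\dots,(n_k-2)\kappa$ as $t\to+\infty$. On a bond with $\eps_k=-1$ the two lists are interchanged. In both limits the remainder is exponentially small in the energy norm.}

Indeed, the first line of \eqref{data} gives continuity at the vertex. By the second line, the flux condition in \eqref{vbc} is exactly \eqref{rule}. For the asymptotics, let $x_j=-p_jt/\Gamma_j$ be the zero of $\theta_j$, and let $I_j$ be the set of points closer to $x_j$ than to any other $x_l$. The velocities are distinct, so on $I_j$ we have $|\theta_l|\ge c(|t|+|x-x_j|)$ for all $l\ne j$, with some $c>0$. Two terms dominate \eqref{tau} there, namely those for $S=\{l\neq j:\theta_l>0\}$ and for $S\cup\{j\}$. Their ratio is $ie^{\theta_j\pm\delta_j}$ as $t\to\pm\infty$, where
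$$
\delta_j=\sum_{l<j}\ln c_{jl}-\sum_{l>j}\ln c_{jl}.
$$
The other terms and their derivatives are smaller by a factor $O(e^{-c(|t|+|x-x_j|)})$. Hence $M-\sum_j4\arctan e^{\theta_j\pm\delta_j}$ and its first derivatives are exponentially small in $L^2(\mathbb R)$. Keeping the kinks with $\eps_kx_j>0$ gives the stated lists.

Thus each bond delivers or receives one kink of momentum $n_k\kappa$, and \eqref{rule} is the energy balance \eqref{shell} for these kinks. The remaining $(n_k-1)/2$ kinks, which we call companions, arrive and leave on the same bond with the same set of momenta. They supply no net energy. If all $n_k=1$ there are no companions, and for equal $\beta_k$ we recover the reflectionless kink of \cite{S}.

The recursion \eqref{r1}, \eqref{r3} does not contain $\beta$, which gives a further family of solutions. If \eqref{shell} holds with all $p_k$ equal to some $p$, we may take $q_{m+1}=p$ and arbitrary $q_1<\dots<q_m<p$. By \eqref{r2}, the functions $u_k=U_m(\eps_kx,t)$, built with the respective $\beta_k$, then satisfy the VBC.

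\textit{Necessity of the sum rules.}
We next prove the converse. {\it If a solution on the graph is a single moving kink on each of the bonds $2,\dots,N$, then up to a time shift and a change $u\to\pm u+2\pi l$ it is given by \eqref{sol} with $n_2=\dots=n_N=1$, and \eqref{rule} holds.} Nothing is assumed about bond 1 beyond the definition of a solution.

Using the symmetries we may assume that $u_2(0,t)=\phi(t)$ for some $\kappa>0$. By continuity, $u_k=F_1(\eps_kx,t;\beta_k)$ for $k\ge2$ with some signs $\eps_k$. The VBC then show that $u=u_1$ satisfies
\begin{equation}\label{cauchy}
u(0,t)=\phi(t),\qquad u_x(0,t)=2\mu\sech\kappa t,
\end{equation}
where $w_1\mu=-\sum_{k\ge2}\eps_kw_k\sqrt{\beta_k+\kappa^2}$. We shall show that a finite energy solution on the half-line with these boundary values exists only if
\begin{equation}\label{quant}
\mu^2=\beta_1+n^2\kappa^2\quad\text{with $n$ odd},
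\end{equation}
and that it is unique. In view of \eqref{data}, this proves the claim. We rescale $x$ and $t$ so that $\beta_1=1$.

Let $d$ be the difference of two solutions and $r_\pm=\pa_\pm d$. Then $|\pa_\mp r_\pm|\le|d|$ and $d_x=(r_++r_-)/2$. For given $t_0$ and $L$, let $h(x)$ be the maximum of $|d|$, $|r_+|$ and $|r_-|$ over $|t-t_0|\le L-x$. Integration in $x$ and along the characteristics gives $h(x)\le h(0)+\int_0^xh$, so $h(x)\le e^xh(0)$. This proves uniqueness. Comparing $u$ with the constant solutions $0$ and $2\pi$, we also find that
\begin{equation}\label{loc}
(u,u_t)\to
\begin{cases}(0,0),&t\to-\infty,\\ (2\pi,0),&t\to+\infty,\end{cases}
\end{equation}
uniformly on bounded intervals of $x$.

The sine-Gordon equation is the compatibility condition of the real linear system $\psi_x=X\psi$, $\psi_t=T\psi$, with
\begin{align*}
X&=\frac14\begin{pmatrix}-2\cos\frac u2&u_t\\-u_t&2\cos\frac u2\end{pmatrix},\\
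T&=\frac14\begin{pmatrix}0&u_x-2\sin\frac u2\\-u_x-2\sin\frac u2&0\end{pmatrix}.
\end{align*}
The derivatives of $u$ enter only the antisymmetric parts of these matrices. Every nonzero solution therefore satisfies
\begin{equation}\label{norm}
\big|\pa_x\ln|\psi|\big|\le\tfrac12,\qquad \big|\pa_t\ln|\psi|\big|\le\tfrac12\big|\sin\tfrac u2\big| .
\end{equation}

We construct a solution that decays in $x$. Finite energy means that $\sin(u/2)\in H^1(0,\infty)$ at each time, so $\sin(u/2)\to0$ as $x\to\infty$. At $t=0$ suppose that $\cos(u/2)\to1$; if the limit is $-1$, interchange the components of $\psi$ in this step. Then $b=(1-\cos\frac u2)/2$ is in $L^1$ and $q=u_t/4$ is in $L^2$. The function $\psi=e^{-x/2}(\chi_1,\chi_2)$ solves $\psi_x=X\psi$ if
\begin{align*}
\chi_1(x)&=1-\int_x^\infty(b\chi_1+q\chi_2)\,dy,\\
\chi_2(x)&=\int_x^\infty e^{x-y}(b\chi_2+q\chi_1)\,dy .
\end{align*}
Consider this system on $[x_0,\infty)$ with $\chi_1\in L^\infty$ and $\chi_2\in L^2\cap L^\infty$. By the H\"older and Young inequalities, its linear part has norm at most a constant times $\|b\|_{L^1}+\|q\|_{L^2}$. For large $x_0$ it is a contraction and has a nonzero bounded solution. We extend this to a solution $\psi$ of both linear equations for all $x\ge0$ and all $t$.

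By the first inequality in \eqref{norm}, $e^{x/2}|\psi(x,t)|$ is nondecreasing in $x$. At $t=0$ it has a finite limit $\ell$ as $x\to\infty$. By the second inequality and dominated convergence, the limit is the same at every time. Hence
\begin{equation}\label{bound}
|\psi(x,t)|\le\ell e^{-x/2}\quad\text{for all $x\ge0$ and all $t$}.
\end{equation}

At the vertex, \eqref{cauchy} gives
$$
T=\tfrac12B\sech\kappa t,\qquad B=\begin{pmatrix}0&\mu-1\\-\mu-1&0\end{pmatrix}.
$$
Consequently $\psi(0,t)$ has nonzero limits $\psi^\pm$ as $t\to\pm\infty$, and $\psi^+=\exp(\pi B/2\kappa)\psi^-$. By \eqref{loc}, for each fixed $x$,
$$
\psi(x,t)\to\big(e^{\pm x/2}\psi_1^\pm,\ e^{\mp x/2}\psi_2^\pm\big),\qquad t\to\pm\infty .
$$
This is compatible with \eqref{bound} only if $\psi_2^-=0$ and $\psi_1^+=0$. So the upper left entry of $\exp(\pi B/2\kappa)$ vanishes. Since $B^2=(1-\mu^2)I$, this says that
$$
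\cos\Big(\frac{\pi}{2\kappa}\sqrt{\mu^2-1}\Big)=0 .
$$
For $\mu^2\le1$ the left side is at least $1$. Therefore $\sqrt{\mu^2-1}/\kappa$ is an odd integer, which is \eqref{quant}.

\textit{Vertex transmission.}
We first take $\beta_k=1$, as in \cite{S}, and put $\rho=(a_2+\dots+a_N)/a_1$. Outgoing kinks with momentum $\kappa$ have the speed $\nu=\kappa/\sqrt{1+\kappa^2}$, and \eqref{rule} with $n_1=n$, $n_2=\dots=n_N=1$ becomes
\begin{equation}\label{speeds}
(n^2-1)\,\nu^2=\rho^2-1 .
\end{equation}
By the two preceding sections, {\it a solution which is an exact outgoing kink of speed $\nu\in(0,1)$ on each of the bonds $2,\dots,N$ exists if and only if \eqref{speeds} holds for an odd $n$.} For $\rho=1$ every speed occurs, with $n=1$. For $\rho>1$ there is exactly one speed for each odd $n>\rho$. The fastest incoming kink then has the speed $n\nu/\rho$. As $n\to\infty$ this decreases to $\sqrt{1-\rho^{-2}}$, the threshold at which its energy equals the rest energy of the outgoing kinks (compare \cite{CD}).

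For $\rho<1$ there is no such solution, but transmission is possible with companions on the outgoing bonds. One takes $n_1=1$ and $n_2=\dots=n_N=n>1/\rho$, with $\kappa^2=(1-\rho^2)/(\rho^2n^2-1)$.

As an example consider three identical bonds, $a_k=\beta_k=1$. For this junction the simulation in \cite{S} shows considerable reflection of a lone kink of speed $0.9$. Here $\rho=2$, and $n=3$ gives $\kappa^2=3/5$. With $y=e^{\sqrt{8/5}\,x}$ and $z=e^{\sqrt{3/5}\,t}$ the solution is
\begin{align*}
u_1&=4\arg\tau-2\pi,\qquad u_2=u_3=4\arctan(z/y),\\
\tau&=1-3y^2-4y^3z^2-2y^3z^4\\
&\quad+i\,(2y/z+4yz+3y^2z^3-y^4z^3).
\end{align*}
At $y=1$ one has $\tau=2iz^{-1}(1+z^2)^2(1+iz)$ and $y\pa_y\tau/\tau=(1+3iz)/(1+iz)$, from which the VBC can be checked directly. Two kinks arrive on bond 1, with speeds $\sqrt{3/8}\approx0.61$ and $\sqrt{27/32}\approx0.92$. One kink of speed $\sqrt{3/8}$ leaves on each of the three bonds. The energy transmitted to bonds 2 and 3 is exactly that of the fast kink.

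We now return to arbitrary coefficients. {\it Let $N\ge3$ and let the signs $\eps_k$ not all be equal. Then the set $\Sigma\subset(0,\infty)^N$ of momenta satisfying the energy balance \eqref{shell} is nonempty, and the momenta $(n_1\kappa,\dots,n_N\kappa)$ of the solutions \eqref{sol} are dense in it.}

To prove this we use the variables $\Gamma_k=\sqrt{\beta_k+p_k^2}$. In these variables $\Sigma$ is the part of the hyperplane $\sum_k\eps_kw_k\Gamma_k=0$ where all $\Gamma_k>\sqrt{\beta_k}$. This part is relatively open, and it is nonempty because both signs occur. On $\Sigma$,
$$
\frac{d}{dr}H(rp)\Big|_{r=1}=\sum_k\frac{\eps_kw_kp_k^2}{\Gamma_k}=-\sum_k\frac{\eps_kw_k\beta_k}{\Gamma_k}.
$$
Since $N\ge3$, the hyperplane contains a point at which $\Gamma_1=0$ and all other $\Gamma_k\neq0$. The last sum is unbounded near this point. It is thus a nonzero rational function on the hyperplane, and it differs from zero on a dense subset of $\Sigma$.

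Take $p$ in this subset and a small $\eta>0$. Then $H((1+\eta)p)$ and $H((1-\eta)p)$ have opposite signs, and the same holds for all $p'$ close to $p$. We can choose $p'=\kappa'(n_1,\dots,n_N)$ with odd $n_k$, because such points are dense in $(0,\infty)^N$. By the intermediate value theorem $H(rp')=0$ for some $r$ with $|r-1|<\eta$. This is \eqref{rule} with $\kappa=r\kappa'$, and $rp'$ is as close to $p$ as we wish.

Some graphs with unequal $\beta_k$ admit radiationless transmission at every speed. Suppose that $\sqrt{\beta_k}=n_k\omega$ with odd $n_k$ and a common $\omega>0$. Then the left side of \eqref{rule} equals
$$
\frac{\sqrt{\omega^2+\kappa^2}}{\omega}\sum_k\frac{\eps_ka_k}{\sqrt{\beta_k}} .
$$
The vanishing of this sum is the condition obtained in \cite{S} from charge conservation, before equality of the $\beta_k$ was imposed. It is therefore sufficient for all $\kappa>0$ whenever the $\sqrt{\beta_k}$ are in the ratio of odd integers. An example is $(\beta_k)=(9,1,1)$ and $(a_k)=(6,1,1)$.

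\textit{Other graph topologies.}
The construction is local, and it extends to graphs with several vertices and the VBC \eqref{vbc} at each of them. Fix $\kappa$ and assign a time $t_v$ to every vertex $v$. Suppose that each finite bond $e$, with ends $v,v'$ and length $L_e$ in the variable $x$, satisfies
\begin{equation}\label{delay}
\kappa\,|t_v-t_{v'}|=L_e\sqrt{\beta_e+\kappa^2}.
\end{equation}
On such a bond we place the single kink that has the values $\phi(t-t_v)$ and $\phi(t-t_{v'})$ at the two ends. It has $n_e=1$, and its sign is $-1$ at the earlier end and $+1$ at the later end. On a semi-infinite bond attached to $v$ we place \eqref{sol} with $t$ replaced by $t-t_v$. By \eqref{data}, this is a radiationless solution as soon as \eqref{rule} holds at every vertex. On a tree, \eqref{delay} can be solved for any lengths and any orientation of the finite bonds. In particular, a bond with $n_k=1$ in \eqref{sol} may be continued by any of the balanced trees of \cite{S} with the same $\beta$.

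As a second example, take two semi-infinite bonds with the same coefficient $a_0$, joined by parallel bonds with coefficients $a_1,\dots,a_J$ and physical lengths $a_jL$. Let $\beta=1$ on all bonds. This is the loop graph of \cite{S}, where $\sum_{j=1}^Ja_j=a_0$ was required. If instead $\rho=\sum_{j=1}^Ja_j/a_0>1$, we use the same odd $n$ on both semi-infinite bonds, and both vertices give the condition \eqref{speeds}. A kink then passes through the loop without radiation for every odd $n>\rho$, with companions on both sides.

\textit{Conclusions.}
We have shown that the sum rule for reflectionless kink transmission belongs to a hierarchy \eqref{rule} whose members provide explicit radiationless solutions on every star graph with at least three bonds. Up to an arbitrarily small change of the momenta, energy conservation is the only restriction on the kinks that are exchanged between the bonds. The hierarchy is also necessary when the outgoing waves are exact kinks. For Josephson networks in the lossless sine-Gordon model, this means that a mismatched junction can be crossed without radiation by preparing a suitable train of fluxons, with no change to the junction itself. The solutions with some $n_k>1$ require precisely timed companions, so they do not describe a lone kink, and they do not imply that the full problem on the graph is integrable. Their long-time stability and the classification of all radiationless solutions remain open.

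\end{document}
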